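\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\id}{{\sf id}}
\newcommand{\Hol}{{\sf Hol}}
\newcommand{\Supp}{{\sf Supp}}
\newcommand{\Ex}{{\sf Ex}}
\def\v{\varphi}
\def\Re{{\sf Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weighted variation, extreme and support points]{Weighted variation of Loewner chains, squeezing, and extreme and support points in the class $S^0$}
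\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracci, Graham, Hamada and Kohr proved that the initial element of an exponentially squeezing normal Loewner chain in the unit ball of $\C^n$ is neither a support point nor an extreme point of $S^0$. We strengthen this theorem: the squeezing is needed only on a set of times of positive measure, and it may degenerate at the boundary like the modulus of a suitable holomorphic function. In particular, Bracci's bounded support point is not an extreme point. We also show that the mappings covered by the original theorem are exactly those reachable in finite time, and that for $n\geq 2$ its converse fails even for automorphisms of $\C^n$. This answers questions of those authors and of Bracci and Roth.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B^n$ be the Euclidean unit ball of $\C^n$, and let $\D:=\B^1$. We denote by $S^0$ the compact class of univalent mappings of $\B^n$ with parametric representation \cite{GHK}, that is, of initial elements $f_0$ of normal Loewner chains $(f_t)_{t\geq0}$. To such a chain we attach the functions
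\[
h_t(z):=[d(f_t)_z]^{-1}\frac{\de f_t}{\de t}(z),\qquad
\kappa_t(z):=\frac{\Re\langle h_t(z),z\rangle}{\|z\|^2},\qquad \kappa_t(0):=1.
\]
The positive function $\kappa_t$ is the rate at which the associated flow moves points towards the origin. The chain is {\sl exponentially squeezing} in an interval if there is $a>0$ such that $\kappa_t\geq a$ on $\B^n$ for a.e. $t$ in that interval.

For $n=1$, extreme points and support points of $S^0$ are slit mappings. For $n\geq2$ no description is known; see \cite{GHKK}, \cite{Schl}, \cite{HK} and the survey \cite{BR}. Bracci \cite{B} discovered that the bounded mapping
\begin{equation}\label{Phi}
\Phi(z_1,z_2):=\Big(z_1+\tfrac{3\sqrt3}{2}z_2^2,\,z_2\Big)
\end{equation}
is a support point. Bracci, Graham, Hamada and Kohr \cite[Proposition 1.1]{BGHK} proved that if a normal Loewner chain is exponentially squeezing in some interval, then $f_0$ is neither a support point nor an extreme point. For support points, Roth \cite{R} went further by means of a Pontryagin maximum principle: it is enough that $\inf\kappa_t>0$ at one regular time. His argument relies on a supporting functional and does not apply to extreme points, for which we know of no improvement of the criterion in \cite{BGHK}.

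Both criteria ask for $\kappa_t$ to be bounded away from zero on the whole ball. Our first aim is to relax this requirement. The following result is proved in Section \ref{support}.

\begin{theorem}\label{main}
Let $(f_t)_{t\geq0}$ be a normal Loewner chain on $\B^n$, and let $E\subset[0,+\infty)$ be a set of positive measure.
\begin{enumerate}
\item If $\inf_{\B^n}\kappa_t>0$ for every $t\in E$, then $f_0$ is neither a support point nor an extreme point of $S^0$.
\item If for every $t\in E$ there is a zero-free holomorphic function $w$ on $\B^n$ with $|w|\leq\kappa_t$, then $f_0$ is not a support point of $S^0$.
\item If for every $t\in E$ there is a holomorphic function $w\not\equiv0$ on $\B^n$ such that, for all $z\in\B^n$,
\begin{equation}\label{weight}
|w(z)|\,\|[d(f_t)_z]^{-1}\|\leq\min\{1,\kappa_t(z)\},\qquad
\|dw_z\|\,\|[d(f_t)_z]^{-1}\|\leq1,
\end{equation}
then $f_0$ is not an extreme point of $S^0$.
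\end{enumerate}
\end{theorem}

In (2) and (3) the function $w$ may depend on $t$ in an arbitrary way. Part (2) is a short deduction from Roth's principle, while (3) rests on a new variation (Theorem \ref{variation}). Both apply to unbounded mappings, which are out of reach of \cite[Proposition 1.1]{BGHK}. Part (3) also applies to some support points. We use it to show that {\sl $\Phi$ is not an extreme point of $S^0$}, a problem left open in \cite[Remark 5.10]{BGHK}.

Part (1) comes from an exact description of the mappings to which the squeezing method applies (see Section \ref{squeeze}).

\begin{theorem}\label{equivalence}
For $f\in S^0$ the following are equivalent:
\begin{enumerate}
\item $f=f_0$ for a normal Loewner chain with $\inf_{\B^n}\kappa_t>0$ for all $t$ in a set of positive measure;
\item $f=f_0$ for a normal Loewner chain which is exponentially squeezing in some interval;
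\item $f$ can be evolved in finite time to a ball.
\end{enumerate}
\end{theorem}

In \cite[Question 5.11]{BGHK} it is asked whether a bounded $f\in S^0$ which is neither a support point nor an extreme point must satisfy (3), or at least (2); the second question reappears as \cite[Question 3.9]{BR}. By Theorem \ref{equivalence} the two questions are the same. In Section \ref{reach} we show that the answer is negative.

\begin{theorem}\label{converse}
For every $n\geq2$ there is an automorphism of $\C^n$ whose restriction to $\B^n$ belongs to $S^0$, is neither a support point nor an extreme point of $S^0$, and satisfies none of the conditions of Theorem \ref{equivalence}.
\end{theorem}

The same automorphism gives a negative answer to \cite[Question 4.1]{BR}. Its construction depends on a sharp distortion estimate for the mappings of $S^0$ which share the second coefficient of the Koebe function (Proposition \ref{distortion}).

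\section{Squeezing Loewner chains}\label{squeeze}

\subsection{Loewner chains and parametric representation}
Spaces of holomorphic mappings carry the topology of locally uniform convergence. A mapping $f$ is {\sl normalized} if $f(0)=0$ and $df_0=\id$. We write $D_rf(z):=r^{-1}f(rz)$ for $r>0$. The class $\M$ consists of the normalized $h\in\Hol(\B^n,\C^n)$ with $\Re\langle h(z),z\rangle\geq0$ on $\B^n$. A {\sl Herglotz field} is a Borel map $[0,+\infty)\ni t\mapsto h_t\in\M$; its sign is opposite to that of the fields $G$ in \cite{BGHK}, \cite{R}.

\begin{definition}
A {\sl normalized Loewner chain} is a family $(f_t)_{t\geq 0}$ of univalent mappings $\B^n\to\C^n$ with increasing images, such that every $e^{-t}f_t$ is normalized. It is {\sl normal} if $\{e^{-t}f_t\}_{t\geq0}$ is a normal family.
\end{definition}

We shall use the following facts from \cite[Chapters 6 and 8]{GK}. Lipschitz conditions in $t$ are understood locally uniformly in $z$.

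\begin{theorem}\label{basic}
\begin{enumerate}
\item The classes $\M$ and $S^0$ are compact, and every $h\in\M$ satisfies $\Re\langle h(z),z\rangle\geq\|z\|^2(1-\|z\|)/(1+\|z\|)$.
\item A normal Loewner chain $(f_t)$ is locally Lipschitz in $t$, and there is a Herglotz field $(h_t)$ such that
\begin{equation}\label{PDE}
\frac{\de f_t}{\de t}(z)=d(f_t)_z\,h_t(z),\qquad\hbox{a.e. }t\geq0,\ \forall z\in\B^n.
\end{equation}
For $t\geq s$, the mappings $\v_{s,t}:=f_t^{-1}\circ f_s$ give the unique solution of
\begin{equation}\label{ODE}
\frac{\de\v_{s,t}}{\de t}=-h_t\circ\v_{s,t},\qquad\v_{s,s}=\id.
\end{equation}
Moreover $\|\v_{s,t}(z)\|\leq\|z\|$, $f_s=\lim_{t\to\infty}e^t\v_{s,t}$, and $e^{-s}f_s\in S^0$.
\item Let $(f_t)$ be a family of holomorphic mappings, locally Lipschitz in $t$, which solves \eqref{PDE} for some Herglotz field. If $\{e^{-t}f_t\}$ is a normal family of normalized mappings, then $(f_t)$ is a normal Loewner chain.
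\end{enumerate}
\end{theorem}

In particular, if $f$ is normalized and locally biholomorphic and $[df]^{-1}f\in\M$, then $(e^tf)$ is a normal Loewner chain. Such an $f$ is {\sl starlike}.

\begin{definition}
Let $K\subset\Hol(\B^n,\C^n)$ be compact. We write $f\in\Supp(K)$ if $f\in K$ maximizes $\Re L$ on $K$ for some continuous linear functional $L$ which is not constant on $K$. We write $f\in\Ex(K)$ if $f\in K$ is not a proper convex combination of two distinct elements of $K$.
\end{definition}

\begin{remark}\label{dilate}
Let $(f_t)$ be a normal Loewner chain and $0<r<1$. Then $(D_rf_t)$ is a normal Loewner chain with field $(D_rh_t)$, and it is exponentially squeezing with $a=(1-r)/(1+r)$. Hence $D_rf_0\in S^0\setminus(\Supp(S^0)\cup\Ex(S^0))$; this is \cite[Theorem 1.2]{BGHK}.
\end{remark}

\subsection{Squeezing and evolution to a ball}
By a {\sl chain on $[0,T]$} we mean univalent mappings $(f_t)_{0\leq t\leq T}$ of $\B^n$ with increasing images and with $e^{-t}f_t$ normalized.

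\begin{definition}
For $N>0$, let $\E_N$ be the set of initial elements of chains on $[0,N]$ with $f_N=e^N\id$. The elements of $\E:=\bigcup_{N>0}\E_N$ are said to be {\sl evolved in finite time to a ball}.
\end{definition}

These are the finite-time reachable mappings of the Loewner equation; see \cite[Section 5]{BGHK}. Continuing such a chain by $f_t=e^t\id$, we get a normal Loewner chain with $\kappa_t\equiv1$ for $t>N$. In particular, $\E\subset S^0$.

\begin{lemma}\label{close}
Let $(f_t)$ be a chain on $[0,T]$.
\begin{enumerate}
\item If $\|d(e^{-T}f_T)_z-\id\|\leq1/2$ on $\B^n$, then $f_0\in\E_{T+1}$.
\item If $f_T=e^T\id$, and $\psi$ is a normalized holomorphic mapping with $\|d\psi_z-\id\|\leq1/2$ on $e^T\B^n$, then $\psi\circ f_0\in\E_{T+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q:=e^{-T}f_T-\id$, so that $\|q(z)\|\leq\|z\|/2$. Set $g_t:=e^t(\id+(1-t)q)$ for $t\leq1$ and $g_t:=e^t\id$ for $t\geq1$. For $0<t<1$,
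\[
[d(g_t)_z]^{-1}\frac{\de g_t}{\de t}(z)-z=-[\id+(1-t)dq_z]^{-1}\big(tq(z)+(1-t)dq_z(z)\big),
\]
and the right-hand side has norm at most $\|z\|$. By Theorem \ref{basic}.(3), $(g_t)$ is a normal Loewner chain. It remains to continue $(f_t)$ by $f_{T+t}:=e^Tg_t$ for $0\leq t\leq1$.

(2) The ball $e^T\B^n$ is convex, so $\psi$ is univalent on it. Thus $(\psi\circ f_t)$ is a chain on $[0,T]$, and (1) applies to it.
\end{proof}

The next proof reparameterizes a chain by dilations, as in \cite[Theorem 2.20]{BGHK}. The new observation is that the dilation need not be undone: once it has started, it produces the squeezing required to carry it on forever.

\begin{proof}[Proof of Theorem \ref{equivalence}]
We have just seen that (3) implies (2), and (2) clearly implies (1). Assume (1). The function $a(s):=\inf_{\B^n}\kappa_s$ is measurable, with values in $[0,1]$. Choose $T$ such that $b:=\frac12\int_0^Ta(s)\,ds>0$, and set
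\[
c:=\frac12\cdot\frac{1-e^{-b}}{1+e^{-b}},\qquad
\beta(s):=\begin{cases}\frac12\int_0^sa(\tau)\,d\tau,&0\leq s\leq T,\\ b+c(s-T),&s\geq T.\end{cases}
\]
Let $\rho(s):=e^{-\beta(s)}$. We claim that
\begin{equation}\label{nested}
\v_{s,s'}(\rho(s)\B^n)\subset\rho(s')\B^n,\qquad0\leq s\leq s'.
\end{equation}
By \eqref{ODE}, for $z\neq0$,
\[
\|\v_{s,s'}(z)\|=\|z\|\exp\Big(-\int_s^{s'}\kappa_\tau(\v_{s,\tau}(z))\,d\tau\Big).
\]
If $s'\leq T$, the claim follows from $\kappa_\tau\geq a(\tau)$. If $s\geq T$ and $\|z\|<\rho(s)$, the trajectory stays in $e^{-b}\B^n$, where $\kappa_\tau\geq2c$ by Theorem \ref{basic}.(1), and the claim follows again. The remaining case is obtained by composition.

Since $0\leq\beta'\leq1/2$, the function $t(s):=s-\beta(s)$ is an increasing homeomorphism of $[0,+\infty)$. Define $g_{t(s)}(z):=f_s(\rho(s)z)$. These mappings are univalent, their images increase by \eqref{nested}, $g_0=f$, and
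\[
e^{-t(s)}g_{t(s)}=D_{\rho(s)}(e^{-s}f_s).
\]
Now $\rho(s)\to0$ as $s\to\infty$, while $e^{-s}f_s$ stays in the compact set $S^0$. Hence $\|d(e^{-t}g_t)_z-\id\|\leq1/2$ on $\B^n$ for large $t$, and Lemma \ref{close}.(1) gives $f\in\E$.
\end{proof}

For a normalized automorphism $F\neq\id$ of $\C^n$, let
\[
r(F):=\sup\{r>0:D_rF\in S^0\},
\]
as in \cite[Section 4]{BR}. By Lemma \ref{close}.(1), Remark \ref{dilate} and the compactness of $S^0$, we have $0<r(F)<\infty$, and $D_rF\in S^0$ if and only if $r\leq r(F)$.

\begin{proposition}\label{critical}
Let $F\neq\id$ be a normalized automorphism of $\C^n$. Then $D_rF\in\E$ if and only if $r<r(F)$.
\end{proposition}

\begin{proof}
If $r<r(F)$, apply Remark \ref{dilate} to $D_{r(F)}F$ and use Theorem \ref{equivalence}. Conversely, let $D_rF\in\E$. The entire mappings $\psi_s:=D_sF\circ(D_rF)^{-1}$ tend to $\id$ locally uniformly in $\C^n$ as $s\to r$. By Lemma \ref{close}.(2), $D_sF=\psi_s\circ D_rF\in S^0$ for some $s>r$.
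\end{proof}

\section{Weighted variation of Loewner chains}\label{vari}

\begin{definition}
Let $(f_t)$ be a normal Loewner chain. A {\sl weight at time $t$} is a function $w\in\Hol(\B^n,\C)$ which satisfies \eqref{weight}. The set of all weights at time $t$ is denoted by $W_t$.
\end{definition}

If the chain is ger\"aumig in an interval in the sense of \cite{BGHK}, then small constants are weights at almost all times of that interval. As in \cite[Theorem 3.1]{BGHK}, we perturb the chain additively and check that the new field is in $\M$. Here, however, the perturbation is transported along the flow. This makes the change of the field divisible by the weight, so it is small wherever $\kappa_t$ is small. The use of a holomorphic minorant is modelled on the description of the extreme points of the unit ball of $H^\infty$ in \cite{dLR}.

\begin{theorem}\label{variation}
Let $(f_t)$ be a normal Loewner chain, let $T>0$, and let $w_t\in W_t$ depend measurably on $t\in[0,T]$. Let $P\in\Hol(\B^n,\C^n)$ satisfy $P(0)=0$, $dP_0=0$ and $\|dP_z\|\leq1$ on $\B^n$. Set
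\[
k_t:=\int_t^T(w_sP)\circ\v_{t,s}\,ds\quad(0\leq t\leq T),\qquad k_t:=0\quad(t\geq T).
\]
Then $(f_t+\epsilon k_t)_{t\geq0}$ is a normal Loewner chain for every $\epsilon\in\C$ with $|\epsilon|\leq1/(1+2T)$.
\end{theorem}

\begin{proof}
Let $m_s:=w_sP$. By \eqref{weight}, $|w_s(z)|\leq\|d(f_s)_z\|$, so the $m_s$ are locally bounded, uniformly in $s\in[0,T]$. Thus $k_t$ is holomorphic, and it vanishes to second order at $0$. For $t\leq t'\leq T$ we have
\[
k_t=k_{t'}\circ\v_{t,t'}+\int_t^{t'}m_s\circ\v_{t,s}\,ds.
\]
By \eqref{ODE} and the compactness of $\M$, $\|\v_{t,t'}(z)-z\|\leq C_r(t'-t)$ for $\|z\|\leq r<1$. Hence $k_t$ is Lipschitz in $t$. By Vitali's theorem, it is differentiable at a.e. $t$, locally uniformly in $z$.

Differentiating the identity $k_t\circ\v_{0,t}=\int_t^Tm_s\circ\v_{0,s}\,ds$ and using \eqref{ODE}, we find that for a.e. $t\in[0,T]$
\begin{equation}\label{transport}
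\frac{\de k_t}{\de t}(z)=d(k_t)_z\,h_t(z)-m_t(z).
\end{equation}
This is first obtained on the open set $\v_{0,t}(\B^n)$, and it extends to $\B^n$ by the identity principle.

Next, since $\|P(z)\|\leq\|z\|$, \eqref{weight} gives
\[
\|d(m_s)_z[d(f_s)_z]^{-1}\|\leq\big(\|d(w_s)_z\|+|w_s(z)|\big)\|[d(f_s)_z]^{-1}\|\leq2.
\]
From $f_t=f_s\circ\v_{t,s}$ it follows that $d(k_t)_z=A_t(z)\,d(f_t)_z$, where
\[
A_t(z):=\int_t^T\big(dm_s\,[df_s]^{-1}\big)(\v_{t,s}(z))\,ds,\qquad\|A_t(z)\|\leq2T.
\]
Let $g_t:=f_t+\epsilon k_t$. Since $2T|\epsilon|<1$, the matrix $d(g_t)_z=(\id+\epsilon A_t(z))\,d(f_t)_z$ is invertible. Using \eqref{weight} once more, we get
\begin{equation}\label{small}
\big\|\epsilon[d(g_t)_z]^{-1}m_t(z)\big\|\leq\frac{|\epsilon|}{1-2T|\epsilon|}\,\kappa_t(z)\|z\|\leq\kappa_t(z)\|z\|.
\end{equation}
By \eqref{PDE} and \eqref{transport}, for a.e. $t\in[0,T]$,
\[
\frac{\de g_t}{\de t}=dg_t\,\tilde h_t,\qquad\tilde h_t:=h_t-\epsilon[dg_t]^{-1}m_t.
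\]
The mapping $\tilde h_t$ is normalized and measurable in $t$, and $\Re\langle\tilde h_t(z),z\rangle\geq0$ by \eqref{small}. Finally, $g_t=f_t$ for $t\geq T$, so $\{e^{-t}g_t\}$ is normal. Theorem \ref{basic}.(3) concludes the proof.
\end{proof}

\section{Support points and extreme points}\label{support}

We first show that nonzero weights always lead to a nonzero variation.

\begin{lemma}\label{disc}
Let $(f_t)$ be a normal Loewner chain such that $W_t\neq\{0\}$ for all $t$ in a subset of $[0,T]$ of positive measure. Then there is a holomorphic mapping $k\not\equiv0$ such that, for $|\zeta|\leq1$, $f_0+\zeta k$ is the initial element of a normal Loewner chain which agrees with $(f_t)$ for $t\geq T$.
\end{lemma}

\begin{proof}
It suffices to test \eqref{weight} on a countable dense set of points. Therefore $\{(t,w):w\in W_t,\ w\not\equiv0\}$ is a Borel subset of the Polish space $[0,T]\times\Hol(\B^n,\C)$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{K}, its projection $E$ on $[0,T]$ is Lebesgue measurable, and there is a Lebesgue measurable choice of $w_t\in W_t\setminus\{0\}$ for $t\in E$. By hypothesis, $E$ has positive measure.

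Let $P(z):=(z_1^2/2,0,\ldots,0)$. For a measurable set $A\subset E$, we apply Theorem \ref{variation} with the weights $w_t$ for $t\in A$ and $0$ otherwise. The variation of $f_0$ so obtained is
\[
k^A:=\int_A(w_s P)\circ\v_{0,s}\,ds.
\]
Suppose that $k^A\equiv0$ for all $A$. Then for every $z$ we have $(w_sP)(\v_{0,s}(z))=0$ for a.e. $s\in E$. Letting $z$ range over a countable dense set, we see that for a.e. $s\in E$ the mapping $w_sP$ vanishes on the open set $\v_{0,s}(\B^n)$. This is impossible. So $k^A\not\equiv0$ for some $A$, and we take $k:=k^A/(1+2T)$.
\end{proof}

For support points we use Roth's theorem \cite[Theorem 1.5]{R}: {\sl if $(f_t)$ is a normal Loewner chain and $f_0\in\Supp(S^0)$, then $h_t\in\Supp(\M)$ for a.e. $t\geq0$.}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem \ref{equivalence} and \cite[Proposition 1.1]{BGHK}. Part (3) follows from Lemma \ref{disc} with $T$ large, because $f_0=\frac12(f_0+k)+\frac12(f_0-k)$.

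For (2), it is enough to show that $h_t\notin\Supp(\M)$ for $t\in E$. Let $\Re L$ attain its maximum on $\M$ at $h_t$, and let $P$ be a polynomial mapping which vanishes to second order at $0$. Since $|w|\leq\kappa_t$ and $\|P(z)\|\leq C\|z\|$ on $\B^n$, we have $h_t+\epsilon wP\in\M$ for all small $\epsilon\in\C$. Hence $L(wP)=0$. If $g\in\M$, then $(g-\id)/w$ is holomorphic on $\B^n$, and it is the limit of its Taylor polynomials, which vanish to second order at $0$. Thus $L(g-\id)=0$, and $L$ is constant on $\M$.
\end{proof}

\begin{remark}
By \cite[Corollary 4.9]{R}, the conclusion of Roth's theorem holds at every regular time, that is, at every $t>0$ such that $\epsilon^{-1}\int_{t-\epsilon}^th_s\,ds\to h_t$ as $\epsilon\to0^+$. So in Theorem \ref{main}.(2) one regular time suffices. For constant $w$, this statement and the proof above are Roth's.
\end{remark}

We turn to applications, and write $z=(z_1,\hat z)\in\C\times\C^{n-1}$.

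\begin{example}
Let $f(z):=(z_1/(1-z_1),\hat z)$. The chain $(e^tf)$ has field $(z_1(1-z_1),\hat z)$, so that
\[
\kappa_t(z)\geq\min\{1,\Re(1-z_1)\}\geq|1-z_1|^2/4.
\]
Also, $\|[df_z]^{-1}\|\leq4$. A small multiple of $(1-z_1)^2$ therefore satisfies both (2) and (3) of Theorem \ref{main}, and $f\notin\Supp(S^0)\cup\Ex(S^0)$. Since $f$ is unbounded, it satisfies none of the conditions of Theorem \ref{equivalence}.
\end{example}

\begin{example}
For $n\geq2$, no mapping $(\phi_1(z_1),\ldots,\phi_n(z_n))$ with $\phi_j$ normalized and univalent in $\D$ is an extreme point of $S^0$. Indeed, embed each $\phi_j$ in a one-variable Loewner chain, and let $(f_t)$ be the product chain. We have $1-|z_j|^2\geq|z_1z_2|^2$ on $\B^n$ for every $j$. Hence Theorem \ref{basic}.(1) in one variable and Koebe's distortion theorem give
\[
\kappa_t(z)\geq\tfrac14|z_1z_2|^2,\qquad|z_1z_2|^2\,\|[d(f_t)_z]^{-1}\|\leq16.
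\]
It follows that a small multiple of $(z_1z_2)^4$ is a weight at almost every time.
\end{example}

\begin{proposition}\label{contact}
Let $f$ be a starlike mapping which is locally biholomorphic in a neighborhood of $\overline{\B^n}$. Let $h:=[df]^{-1}f$ and
\[
Z:=\{z\in\de\B^n:\Re\langle h(z),z\rangle=0\}.
\]
Assume that a function $g\not\equiv0$, holomorphic in a ball containing $\overline{\B^n}$, vanishes on $Z$. Then $f\notin\Ex(S^0)$. If moreover $g$ has no zeros in $\B^n$, then $f\notin\Supp(S^0)$.
\end{proposition}

\begin{proof}
For the chain $(e^tf)$, the function $\kappa:=\kappa_t$ does not depend on $t$, and it extends real analytically across $\de\B^n$. By the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}, there are $\delta>0$ and a positive integer $m$ such that $\delta|g|^m\leq\kappa$ on $\de\B^n$. For $\|v\|=1$, the function $\zeta\mapsto\kappa(\zeta v)=\Re(\zeta^{-1}\langle h(\zeta v),v\rangle)$ is harmonic, while $\zeta\mapsto|g(\zeta v)|^m$ is subharmonic. Hence
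\begin{equation}\label{Loj}
\delta|g|^m\leq\kappa\quad\hbox{on }\B^n.
\end{equation}
Since $g$, $dg$ and $[df]^{-1}$ are bounded on $\B^n$, a small multiple of $g^m$ is a weight at all times. Both assertions now follow from Theorem \ref{main}.
\end{proof}

Let $n=2$, $c:=3\sqrt3/2$ and $N>1$. By \cite[Theorem 5.9]{BGHK}, the mapping $\Phi^N(z):=(z_1+c(1-1/N)z_2^2,z_2)$ is a support point of $\E_{\log N}$. The next result settles both problems raised in \cite[Remark 5.10]{BGHK}.

\begin{corollary}\label{shear}
The mapping $\Phi$ in \eqref{Phi} is not an extreme point of $S^0$, and $\Phi^N$ is not an extreme point of $\E_{\log N}$.
\end{corollary}

\begin{proof}
We have $h:=[d\Phi]^{-1}\Phi=(z_1-cz_2^2,z_2)$. On the sphere, $\Re\langle h(z),z\rangle=1-c\,\Re(z_2^2\overline{z_1})$. This is nonnegative, and it vanishes exactly when $|z_1|^2=1/3$, $|z_2|^2=2/3$ and $z_2^2\overline{z_1}>0$. Thus Proposition \ref{contact} applies with $g(z):=\sqrt3\,z_2^2-2z_1$.

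For $\Phi^N$, let $f_t(z):=e^t(z_1+c(1-e^t/N)z_2^2,z_2)$ for $t\leq\log N$, and $f_t:=e^t\id$ afterwards. For $t<\log N$ this family solves \eqref{PDE} with the same field $h$, and $[df_t]^{-1}$ is bounded. By \eqref{Loj}, $W_t\neq\{0\}$ for these $t$. Lemma \ref{disc} with $T=\log N$ gives $k\not\equiv0$ such that $\Phi^N\pm k\in\E_{\log N}$.
\end{proof}

Since $\Phi\in\Supp(S^0)$, this example also shows that in Theorem \ref{main}.(2) one cannot replace ``zero-free'' by ``not identically zero''.

\section{Mappings that cannot be evolved in finite time to a ball}\label{reach}

In this section $n\geq2$. In view of Proposition \ref{critical}, we look for an automorphism which lies outside $S^0$ but is the midpoint of two elements of $S^0$. We first construct a univalent mapping with this property, and then approximate it.

The following lemma is proved by averaging over tori, a device used for coefficient problems in \cite{B} and \cite[Section 6]{BR}. Components of mappings are denoted by superscripts.

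\begin{lemma}\label{rigid}
Let $H=(H^1,H^2)$ be in the class $\M$ of $\B^2$, and assume that $H^1(\zeta,0)=\zeta(1-\zeta)/(1+\zeta)$. Let $p(\zeta):=\frac{\de H^2}{\de z_2}(\zeta,0)$. Then $H^2(\zeta,0)\equiv0$, and
\[
\Re p(-x)\leq1+3\rho+\rho^2,\qquad\hbox{where }\rho:=\frac{x}{1-x},\quad0<x<1.
\]
\end{lemma}

\begin{proof}
Write $H^2(\zeta,0)=\sum_{j\geq1}a_j\zeta^j$, so that $a_1=0$. For $r,s>0$ with $r^2+s^2<1$, let
\[
Q(\phi,\theta):=2\Re\langle H(z),z\rangle\geq0,\qquad z=(re^{i\phi},se^{i\theta}).
\]
Denote by ${\sf m}$ the mean over $(\phi,\theta)\in[0,2\pi]^2$. Expanding $H$ in power series and using its normalization, we obtain
\begin{gather*}
{\sf m}(Q)=2(r^2+s^2),\qquad{\sf m}(Q\cos\phi)=-2r^3+rs^2\,\Re p'(0),\\
{\sf m}(Qe^{i\theta-ij\phi})=a_jr^js\qquad(j\geq1).
\end{gather*}
Since $Q\geq0$, it follows that $|a_j|r^js\leq2$. Letting $s^2\to1/j$ and $r^2\to1-1/j$, we get
\begin{equation}\label{growth}
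|a_j|\leq4\sqrt j,\qquad j\geq2.
\end{equation}
In the same way, since $Q\cdot(1+\cos\phi)\geq0$, we have for $j\geq2$
\[
\frac s2\big|a_{j-1}r^{j-1}+2a_jr^j+a_{j+1}r^{j+1}\big|\leq2(r^2+s^2)-2r^3+rs^2\,\Re p'(0).
\]
By continuity this holds also for $r=\sqrt{1-s^2}$, and then the right-hand side is $O(s^2)$. Dividing by $s$ and letting $s\to0$, we find $a_{j-1}+2a_j+a_{j+1}=0$. As $a_1=0$, this gives $a_j=(-1)^j(j-1)a_2$. Now \eqref{growth} forces $a_2=0$, and so $H^2(\zeta,0)\equiv0$.

For the second assertion, we average $Q$ over $\theta$ only:
\[
|\zeta|^2\frac{1-|\zeta|^2}{|1+\zeta|^2}+s^2\,\Re p(\zeta)\geq0,\qquad s^2<1-|\zeta|^2.
\]
The function $\omega=\zeta/(1+\zeta)$ maps $\D$ onto the half-plane $\{\Re\omega<1/2\}$, and it sends $-x$ to $-\rho$. Letting $s^2\to1-|\zeta|^2$, we see that the harmonic function $V(\omega):=\Re p(\zeta)$ satisfies $V(\omega)\geq-|\omega|^2$. Also, $V(0)=1$.

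Let $b>\rho$. The disc $\{|\omega+b|<b+1/2\}$ lies in the half-plane, and on it $|\omega|^2<b+1/4-2b\,\Re\omega$. Therefore
\[
U(\omega):=V(\omega)+b+\tfrac14-2b\,\Re\omega
\]
is positive and harmonic on this disc. Harnack's inequality, in its conformally invariant form for the two points $-\rho$ and $0$, reads
\[
U(-\rho)\leq(2\rho+1)\,\frac{4b+1}{4b+1-2\rho}\,U(0).
\]
Since $U(0)=b+5/4$, this means
\[
V(-\rho)\leq1+\frac52\rho+(2\rho+1)\frac{2\rho\,(b+5/4)}{4b+1-2\rho}.
\]
Letting $b\to\infty$ completes the proof.
\end{proof}

\begin{proposition}\label{distortion}
Let $f=(f^1,\hat f)\in S^0$ satisfy $\frac12\frac{\de^2f^1}{\de z_1^2}(0)=2$. Then
\begin{equation}\label{lower}
\Big\|\frac{\de\hat f}{\de z_2}(-r,0)\Big\|\geq\frac{(1-r)^{1/2}}{(1+r)^{5/2}},\qquad0<r<1.
\end{equation}
\end{proposition}

\begin{proof}
Let $(f_t)$ be a normal Loewner chain with $f_0=f$, and write $h_t=(h_t^1,\hat h_t)$. Then $h_t^1(\zeta,0)/\zeta=1+q(t)\zeta+\cdots$ has positive real part, so $|q(t)|\leq2$. Comparing coefficients in \eqref{ODE}, we get
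\[
2=\frac12\frac{\de^2f^1}{\de z_1^2}(0)=-\int_0^\infty e^{-t}q(t)\,dt.
\]
Hence, for a.e. $t$, we have $q(t)=-2$, and therefore $h_t^1(\zeta,0)=\zeta(1-\zeta)/(1+\zeta)$.

Fix such a $t$. For each unit vector $v\in\C^{n-1}$, Lemma \ref{rigid} applies to
\[
H(\zeta,\eta):=\big(h_t^1(\zeta,\eta v),\langle\hat h_t(\zeta,\eta v),v\rangle\big).
\]
It follows that $\hat h_t(\zeta,0)\equiv0$, and that the matrix $B_t(\zeta):=\frac{\de\hat h_t}{\de\hat z}(\zeta,0)$ satisfies
\begin{equation}\label{B}
\Re\langle B_t(-x)v,v\rangle\leq1+\frac{x(3-2x)}{(1-x)^2},\qquad0<x<1,\quad\|v\|=1.
\end{equation}
By uniqueness in \eqref{ODE}, $\v_{0,t}(-r,0)=(-x(t),0)$, where $x(0)=r$ and $x'=-x(1+x)/(1-x)$. In particular, $x(t)$ decreases to $0$.

Let $Y(t):=e^t\frac{\de\hat\v_{0,t}}{\de z_2}(-r,0)$. We differentiate \eqref{ODE} with respect to $z_2$. Since $\frac{\de\hat h_t}{\de z_1}(\zeta,0)=0$, the result is
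\[
Y'(t)=\big(\id-B_t(-x(t))\big)Y(t),\qquad\|Y(0)\|=1.
\]
Moreover, $Y(t)\to\frac{\de\hat f}{\de z_2}(-r,0)$ as $t\to\infty$. By \eqref{B},
\begin{align*}
\log\Big\|\frac{\de\hat f}{\de z_2}(-r,0)\Big\|&\geq-\int_0^\infty\frac{x(t)(3-2x(t))}{(1-x(t))^2}\,dt=-\int_0^r\frac{3-2x}{1-x^2}\,dx\\
&=\frac12\log(1-r)-\frac52\log(1+r).\qedhere
\end{align*}
\end{proof}

Let $K(\zeta):=\zeta/(1-\zeta)^2$ be the Koebe function. For a zero-free holomorphic function $u$ on $\D$ with $u(0)=1$, set
\[
F_u(z):=\big(K(z_1),\,z_2u(z_1),\,z_3,\ldots,z_n\big).
\]
This is a normalized biholomorphism of $\D\times\C^{n-1}$ onto $K(\D)\times\C^{n-1}$. A computation gives
\[
[d(F_u)_z]^{-1}F_u(z)=\Big(z_1\frac{1-z_1}{1+z_1},\,z_2p_u(z_1),\,z_3,\ldots,z_n\Big),
\]
where
\[
p_u(\zeta):=1-\zeta\,\frac{1-\zeta}{1+\zeta}\,\frac{u'(\zeta)}{u(\zeta)}.
\]
Since $|z_2|^2<1-|z_1|^2$ on $\B^n$, the mapping $F_u$ is starlike as soon as
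\begin{equation}\label{star}
\Re p_u(\zeta)\geq-|\omega|^2,\qquad\omega=\zeta/(1+\zeta),\quad\zeta\in\D.
\end{equation}

\begin{remark}
Estimate \eqref{lower} is sharp. For $u(\zeta)=(1+\zeta)^{1/2}(1-\zeta)^{-5/2}$ we have $p_u=1-3\omega+\omega^2$, so $\Re p_u+|\omega|^2=(1-\Re\omega)(1-2\Re\omega)>0$, and $F_u$ gives equality. Starlike mappings of this kind go back to Pfaltzgraff and Suffridge \cite{PS}. For related distortion estimates within the class of starlike mappings, compare \cite{LWT}.
\end{remark}

\begin{proposition}\label{midpoint}
Let $\sigma:=1-e^{-3\pi/2}$ and, with the principal logarithm,
\[
u_\pm(\zeta):=\exp\Big(\pm\frac i3\log(1+\sigma\zeta)\Big),\qquad
u(\zeta):=\cos\Big(\frac13\log(1+\sigma\zeta)\Big).
\]
Then $u$ has no zeros in $\D$, the mappings $F_{u_\pm}$ are starlike, and
\[
F_u=\tfrac12(F_{u_+}+F_{u_-})\notin S^0.
\]
\end{proposition}

\begin{proof}
On $\D$ we have $-\pi/2<\frac13\Re\log(1+\sigma\zeta)<\frac13\log2$, so $u$ does not vanish there. Next,
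\[
|1+\sigma\zeta|^2-\sigma^2|1+\zeta|^2=(1-\sigma)(1+\sigma+2\sigma\Re\zeta)>0.
\]
Since $(1-\zeta)/(1+\zeta)=1-2\omega$, it follows that
\[
|p_{u_\pm}(\zeta)-1|=\frac13\Big|\frac{\sigma\zeta}{1+\sigma\zeta}\Big|\,|1-2\omega|\leq\frac13|\omega|+\frac23|\omega|^2\leq1+|\omega|^2.
\]
Thus \eqref{star} holds for $u_\pm$.

Finally, $u$ is holomorphic near $-1$ and $u(-1)=\cos(\pi/2)=0$. Hence $|u(-r)|=O(1-r)$ as $r\to1$. So $F_u$ violates \eqref{lower}, although $K''(0)/2=2$. By Proposition \ref{distortion}, $F_u\notin S^0$.
\end{proof}

We shall also need the theorem of Anders\'en and Lempert \cite[Theorem 2.1]{AL}: {\sl for $n\geq2$, a biholomorphism from a starlike domain of $\C^n$ onto a Runge domain is a locally uniform limit of automorphisms of $\C^n$.} Approximation by automorphisms within $S^0$ was studied by Iancu \cite{I}; here we approximate a mapping outside $S^0$.

\begin{proof}[Proof of Theorem \ref{converse}]
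Let $u$ and $u_\pm$ be as in Proposition \ref{midpoint}. Since $S^0$ is closed, we can fix $r<1$ such that $D_rF_u\notin S^0$. The mappings $g_\pm:=D_rF_{u_\pm}$ are locally biholomorphic near $\overline{\B^n}$. By Theorem \ref{basic}.(1), the fields $H_\pm:=[dg_\pm]^{-1}g_\pm$ satisfy
\[
\Re\langle H_\pm(z),z\rangle\geq\frac{1-r}{1+r}\|z\|^2,\qquad z\in\B^n.
\]
Let $q\in\Hol(\B^n,\C^n)$ vanish to second order at $0$, with $\|dq_z\|\leq\delta$ on $\B^n$. For small $\delta$, the matrix $dg_\pm+dq$ is invertible on $\B^n$, and
\[
[dg_\pm+dq]^{-1}(g_\pm+q)-H_\pm=[dg_\pm+dq]^{-1}(q-dq\,H_\pm)
\]
has norm at most $C\delta\|z\|$ at $z$, with $C$ independent of $q$ and $\delta$. We may therefore fix $\delta>0$ so that $g_\pm+q$ are starlike for all such $q$.

The domain $\D\times\C^{n-1}$ is starlike, and $K(\D)\times\C^{n-1}$ is Runge because $K(\D)$ is simply connected. Hence $F_u$ is a locally uniform limit of automorphisms $\Psi_j$. After composing them with affine maps which tend to $\id$, we may assume that they are normalized. Then $D_r\Psi_j\to D_rF_u$ uniformly on a neighborhood of $\overline{\B^n}$. For $j$ large, the automorphism $\Psi:=D_r\Psi_j$ is not in $S^0$, and $q:=\Psi-D_rF_u$ satisfies $\|dq_z\|\leq\delta$ on $\B^n$. Setting $G_\pm:=g_\pm+q$, we obtain
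\[
\Psi=\tfrac12(G_++G_-)\notin S^0,\qquad G_\pm\in S^0,\qquad G_+\neq G_-.
\]

In particular, $\lambda:=r(\Psi)<1$. Let $f:=D_\lambda\Psi$. This is an automorphism of $\C^n$, it belongs to $S^0$, and $f\notin\E$ by Proposition \ref{critical}. So $f$ satisfies none of the conditions of Theorem \ref{equivalence}. On the other hand,
\[
f=\tfrac12(D_\lambda G_++D_\lambda G_-),
\]
where $D_\lambda G_\pm$ are distinct elements of $S^0$. Thus $f\notin\Ex(S^0)$. A functional supporting $S^0$ at $f$ would support it at $D_\lambda G_+$ as well. Since $\lambda<1$, this is excluded by Remark \ref{dilate}. Hence $f\notin\Supp(S^0)$.
\end{proof}

\begin{remark}
The mapping $f$ is bounded on $\B^n$, so both parts of \cite[Question 5.11]{BGHK} have a negative answer. The second part is understood here as the converse of \cite[Proposition 1.1]{BGHK}, that is, for normal chains. This matters, because every normalized automorphism $F$ is the initial element of the exponentially squeezing, and in general not normal, chain $F(e^tz)$.

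Moreover, \cite[Question 4.1]{BR} asks whether $D_{r(F)}F\in\Supp(S^0)$ for every normalized automorphism $F\neq\id$. The automorphism $\Psi$ shows that this is not the case.
\end{remark}

Part (3) of Theorem \ref{main}, unlike the other two, involves the derivative of the chain and not only its field. We have not been able to decide whether this is necessary.

\begin{question}
Let $(f_t)$ be a normal Loewner chain. Assume that, for all $t$ in a set of positive measure, $\kappa_t$ majorizes the modulus of a holomorphic function which is not identically zero. Does it follow that $f_0\notin\Ex(S^0)$?
\end{question}

\end{document}
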